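# Identification via Arbitrary Memoryless Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The identification (ID) capacity of a memoryless channel with arbitrary input and output alphabets is shown to be either its Shannon capacity or infinite. Which case occurs is decided by the number $N(\epsilon)$ of Hellinger balls of radius $\epsilon$ needed to cover the channel's output distributions. The ID capacity is the Shannon capacity if $\liminf_{\epsilon\downarrow0}\epsilon^2\log\log N(\epsilon)$ is finite, and it is infinite otherwise. No regularity is assumed of the channel. For channels of finite capacity that satisfy the strong converse for transmission, the strong converse for identification is shown to hold precisely when $\epsilon^2\log\log N(\epsilon)$ tends to zero. The direct part rests on a pool-and-bin code whose pool may be doubly exponential in the blocklength. The same code shows that under a cost constraint the ID capacity can lie strictly between the Shannon capacity and infinity.

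## 1 Introduction

A transmission code lets the receiver recover the message that was sent. An identification (ID) code [1] asks for less: the receiver has one message in mind and need only decide whether it is the one that was sent. If the encoder may randomize, then the number of messages can grow doubly exponentially in the blocklength $n$, and rates are measured by the normalized iterated logarithm of this number. On a channel with finite alphabets, the largest such rate is the Shannon capacity $C$ [1], [2].

The direct half of this theorem carries over to all alphabets, but the converse does not. For example, a Gaussian channel that offers infinitely many orthogonal signals of unit energy has finite Shannon capacity. Yet by repeating one signal per message it can identify any number of messages. Which memoryless channels, then, obey the ID coding theorem, and what is the ID capacity of the others?

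This paper answers both questions. Let $N(\epsilon)$ be the covering number, in Hellinger distance, of the set of output distributions of one channel use, and let

$$\kappa=\liminf_{\epsilon\downarrow0}\ \epsilon^2\log\log N(\epsilon),\qquad \bar\kappa=\limsup_{\epsilon\downarrow0}\ \epsilon^2\log\log N(\epsilon).\tag{1}$$

We show that the ID capacity is $C$ if $\kappa<\infty$ and infinite if $\kappa=\infty$ (Theorem 8). We also show that $\bar\kappa$ governs the strong converse (Theorem 14). One consequence is that the ID coding theorem holds for every channel whose output is a nonnegative integer of bounded logarithmic moment (Corollary 9).

The known converses approximate each encoder by a few input sequences and then count the approximations. Han and Verdú developed this method for finite input alphabets [2], [3], and it was refined in [4], [7]. Watanabe [8] showed that, for finite input alphabets, the ID and transmission capacities agree even when the channel has memory and lacks the strong converse property. Infinite alphabets have been handled by quantization, for the Gaussian channel in [3], [6] and under sufficient conditions of approximability by Burnashev [5]. Covering numbers also appear in recent work on deterministic identification [10] and on quantum channels [11], [12]. To our knowledge, no necessary and sufficient condition was known, nor was it known that a value strictly between $C$ and infinity is impossible.

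The form of (1) has a simple explanation, which goes back to Le Cam [17]. Two letters at Hellinger distance $L/\sqrt n$ can be told apart after $n$ repetitions, with an error probability that is small when $L$ is large. Repeating single letters thus offers an ID rate of about $\kappa/L^2$. As $L$ grows, this rate tends to zero unless it is infinite. Each direction of the proof, however, meets an obstacle.

In the direct part, telling letters apart in pairs is not enough, because one test must reject all other messages. We state our code in the pool-and-bin form of Bracher and Lapidoth [9]. There every message owns a *bin* drawn from a *pool* of input sequences, and the pool need not be a reliable transmission code, because the receiver examines only one bin. Here we let the pool be doubly exponential. We show that if every fixed test is fooled by at most a fraction $e^{-H}$ of the pool, then bins of size $k$ support about $e^{ckH}$ messages, where $c$ depends only on the error probabilities. We then show that every large set of inputs contains a pool with large $H$.

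In the converse, the usual quantization is too expensive when $\kappa>0$. We can only afford a quantization so coarse that the true and the quantized output distributions are nearly singular. Moreover, the channel may lack the strong converse property. We therefore approximate only a small part of each output distribution, chosen to be close to the quantized distribution and to carry little information. Approximating only a part is an idea of Steinberg [4], made precise in [8].

Section 2 contains the code construction and Section 3 the capacity theorem. Section 4 treats the strong converse, Section 5 cost constraints, and Section 6 gives a summary. First we fix notation and collect some bounds.

### 1.1 Notation and Terminology

A *channel* $V$ is a family $\{V_x\}_{x\in\mathcal X}$ of probability measures on a measurable space $\mathcal Y$. The set $\mathcal X$ is arbitrary, and subsets of $\mathcal Y$ and functions on it are taken to be measurable. An *input distribution* $\mu$ is a probability mass function of finite support on $\mathcal X$. It induces the output distribution $\mu V$ and the mutual information $I(\mu,V)$. The memoryless channel under study is $W$, its $n$-fold product is $W^n$, and its Shannon capacity is $C=\sup_\mu I(\mu,W)\in[0,\infty]$.

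Logarithms are natural, and $\log\log t$ stands for $\log\log\max\{t,3\}$. Relative entropy is denoted $D(\cdot\|\cdot)$. The $L^1$ norm of a signed measure is denoted $\|\cdot\|$, so the Total-Variation distance between $P$ and $P'$ is $\frac12\|P-P'\|$. If $P,P'$ have densities $p,p'$, then their *affinity* $A$ and *Hellinger distance* $d$ are given by

$$A(P,P')=\int\sqrt{pp'},\qquad d(P,P')^2=\int\bigl(\sqrt p-\sqrt{p'}\bigr)^2=2-2A(P,P').$$

Finally, $N(\epsilon)\in\mathbb N\cup\{\infty\}$ is the least number of probability measures on $\mathcal Y$ such that every $W_x$ is within Hellinger distance $\epsilon$ of one of them.

### 1.2 Some Useful Bounds

The affinity is multiplicative over product measures, so $d^2$ is subadditive. Moreover,

$$1-A(P,P')\le\tfrac12\|P-P'\|\le d(P,P').\tag{2}$$

For a finite nonempty $\mathcal A\subseteq\mathcal X$, let $\rho(\mathcal A)$ be the maximum of $I(\mu,V)$ over the distributions $\mu$ on $\mathcal A$. If $V=W^n$, then $\rho(\mathcal A)\le nC$.

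**Proposition 1** ([15]; for finite outputs [16, Theorem 4.5.1]). *Some mixture $P_{\mathcal A}$ of $\{V_x\}_{x\in\mathcal A}$ satisfies $D(V_x\|P_{\mathcal A})\le\rho(\mathcal A)$ for all $x\in\mathcal A$.*

We also need the standard sampling bound behind channel resolvability [3], [7].

**Lemma 2.** *Let $P^\star$ be a probability measure, and let $\{\nu_x\}$ be measures of mass at most one with $\nu_x\le GP^\star$. If $X,X_1,\dots,X_k$ are drawn independently from an input distribution, then*

$$\mathbb E\Bigl\|\frac1k\sum_{j=1}^k\nu_{X_j}-\mathbb E[\nu_X]\Bigr\|\le\sqrt{G/k}.$$

*Proof.* Let $f_x\le G$ be the density of $\nu_x$ with respect to $P^\star$. By the Cauchy–Schwarz inequality, the square of the left-hand side is at most $\frac1k\mathbb E\int f_X^2\,dP^\star\le G/k$. ∎

## 2 An ID Code with a Large Pool

This section concerns a single use of an arbitrary channel $V$.

**Definition 3.** An $(\mathcal M,\lambda_1,\lambda_2)$ ID code for $V$ assigns to each $m$ in a finite set $\mathcal M$ an input distribution $Q_m$ and a set $\mathcal D_m\subseteq\mathcal Y$ such that, for all distinct $m,m'$,

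$$(Q_mV)(\mathcal D_m)\ge1-\lambda_1,\qquad (Q_mV)(\mathcal D_{m'})\le\lambda_2 .$$

The constants $\lambda_1$ and $\lambda_2$ bound the probabilities of *missed* and *wrong* identification.

Nothing is lost by requiring $Q_m$ to have finite support. If $X$ has a general law, then the mean of the bounded vector $(V_X(\mathcal D_{m'}))_{m'\in\mathcal M}$ is a finite convex combination of its values.

In the next lemma the pool is the union of the supports of $\mu_1,\dots,\mu_k$. Condition (b) involves only $k$ of its elements at a time, so the pool's size is unrestricted.

**Lemma 4.** *Let $\eta,\theta\in(0,1)$ and $H\ge2/\theta$. For $j=1,\dots,k$, let $\mu_j$ be an input distribution, $P_j$ a probability measure on $\mathcal Y$, and $\{\mathcal T_{j,x}\}_x$ subsets of $\mathcal Y$. Suppose that for every $j$:*

*(a) $\ \mathbb E_{X\sim\mu_j}\,V_X(\mathcal T_{j,X})\ge1-\eta/4$;*

*(b) $\ \sum_{l=1}^k\mathbb E_{X\sim\mu_l}\,P_j(\mathcal T_{l,X})\le\eta^3/4$;*

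*(c) $\ \mu_j\{x:V_x(\mathcal B)>\eta\}\le e^{-H}$ for every $\mathcal B$ with $P_j(\mathcal B)\le\eta^2$.*

*Then there is an $(\mathcal M,\eta,2\eta+\theta)$ ID code for $V$ with $|\mathcal M|\ge\frac1{16}e^{\theta kH/2}-1$.*

*Proof.* Put $p=e^{-\theta kH/2}$, and start with $M=\lfloor1/(4p)\rfloor$ messages.

**Code Generation:** Draw $X_{m,j}\sim\mu_j$ independently for all $m$ and $j$. The bin of message $m$ is $(X_{m,1},\dots,X_{m,k})$.

**Encoding:** Message $m$ is sent by transmitting $X_{m,J}$, with $J$ uniform over $\{1,\dots,k\}$.

**Decoding:** Let $\mathcal D_m=\bigcup_j\mathcal T_{j,X_{m,j}}$.

**Analysis of the Error Probabilities:** Call $m$ *good* if its probability of missed identification is at most $\eta$ and if $P_j(\mathcal D_m)>\eta^2$ for at most $\eta k$ indices $j$. By (a) and Markov's inequality, the first requirement fails with probability at most $1/4$. By (b), each $j$ satisfies $P_j(\mathcal D_m)>\eta^2$ with probability at most $\eta/4$, so the second requirement also fails with probability at most $1/4$.

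For $m\ne m'$, call $j$ *bad* if $P_j(\mathcal D_{m'})\le\eta^2$ and $V_{X_{m,j}}(\mathcal D_{m'})>\eta$. Say that $(m,m')$ is a *conflict* if at least $\theta k$ indices are bad. Given the bin of $m'$, the indices are bad independently, each with probability at most $e^{-H}$ by (c). A conflict therefore has probability at most $2^ke^{-\theta kH}$, which is at most $p$ because $\theta H\ge2$.

If $m'$ is good and $(m,m')$ is not a conflict, then $V_{X_{m,j}}(\mathcal D_{m'})\le\eta$ for all but at most $(\eta+\theta)k$ indices. Hence $(Q_mV)(\mathcal D_{m'})\le2\eta+\theta$.

Delete the messages that are not good, and one message from each conflict. The expected number remaining is at least $M/2-M^2p\ge M/4$. ∎

To benefit from Lemma 4 we need pools with large $H$. Passing from pairwise separation to separation of each point from all others is a theme of [13], [14]. The next lemma does this with mutual information as a potential.

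**Lemma 5.** *Let $\mathcal S$ be a finite nonempty set of inputs, let $\rho(\mathcal S)\le\rho$ with $\rho>0$, and let $\tau>0$. Put $H=\tau^2\log|\mathcal S|/\rho$. There is a set $\mathcal A\subseteq\mathcal S$ with $|\mathcal A|\ge|\mathcal S|^{1/2}$ such that, for every $f:\mathcal Y\to[0,1]$,*

$$\Bigl|\Bigl\{x\in\mathcal A:\int f\,dV_x\ge\int f\,dP_{\mathcal A}+\tau\Bigr\}\Bigr|\le e^{-H}|\mathcal A|.\tag{3}$$

*Proof.* Let $\mathcal A$ maximize

$$\Phi(\mathcal A)=\log|\mathcal A|-\frac{H}{2\tau^2}\,\rho(\mathcal A)$$

over the nonempty subsets of $\mathcal S$. Then $\log|\mathcal A|\ge\Phi(\mathcal A)\ge\Phi(\mathcal S)\ge\frac12\log|\mathcal S|$.

Let $\mathcal A'$ be the set in (3). Assume that it is nonempty, and let $\mu$ achieve $\rho(\mathcal A')$. The means of $f$ under $\mu V$ and $P_{\mathcal A}$ differ by at least $\tau$, so Pinsker's inequality gives $D(\mu V\|P_{\mathcal A})\ge2\tau^2$. By Proposition 1,

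$$\rho(\mathcal A')=\sum_x\mu(x)D(V_x\|P_{\mathcal A})-D(\mu V\|P_{\mathcal A})\le\rho(\mathcal A)-2\tau^2 .$$

Since $\Phi(\mathcal A')\le\Phi(\mathcal A)$, it follows that $\log|\mathcal A'|\le\log|\mathcal A|-H$. ∎

We now combine the two lemmas. As in [18], a transmission code supplies $k$ addresses, but here each address carries an element of a large pool.

**Proposition 6.** *Let $0<\eta\le1/2$ and $\alpha=\eta^5/1024$. Let the channel $V'$ have a transmission code with $k$ codewords and maximal error probability at most $\eta^3/8$. Let $\mathcal S$ be a finite set of inputs of a channel $V$ whose output distributions have pairwise affinity at most $\alpha$. Suppose that $|\mathcal S|\ge\alpha^{-2}$ and that, for some $\rho>0$,*

$$\rho(\mathcal S)\le\rho\le\tfrac18\eta^3\log|\mathcal S|.$$

*Then $V'\times V$ has an $(\mathcal M,\eta,3\eta)$ ID code with*

$$|\mathcal M|\ge\frac1{16}\exp\Bigl\{\frac{\eta^3k\log|\mathcal S|}{8\rho}\Bigr\}-1 .$$

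*Proof.* Apply Lemma 5 with $\tau=\eta/2$ to obtain $\mathcal A$ and $H=\eta^2\log|\mathcal S|/(4\rho)\ge2/\eta$. For $x\in\mathcal A$ let $f_x=dV_x/dP_{\mathcal A}$. With $K=8/\eta^3$, define

$$\mathcal T_x=\{f_x>K\},\qquad g_x=\sqrt{f_x}\,\mathbb 1_{\{f_x\le K\}}.$$

Then $P_{\mathcal A}(\mathcal T_x)\le\eta^3/8$ and $V_x(\mathcal T_x^c)\le\sqrt K\int g_x\,dP_{\mathcal A}$. If $X,X'$ are independent and uniform over $\mathcal A$, then

$$\Bigl(\mathbb E\int g_X\,dP_{\mathcal A}\Bigr)^2\le\int\bigl(\mathbb E\,g_X\bigr)^2dP_{\mathcal A}=\mathbb E\int g_Xg_{X'}\,dP_{\mathcal A}\le\alpha+\frac1{|\mathcal A|}\le2\alpha .$$

Consequently $\mathbb E\,V_X(\mathcal T_X^c)\le\sqrt{2K\alpha}=\eta/8$.

Let $u_j$ and $\mathcal E_j$ be the codewords and the disjoint decoding sets of the transmission code. Apply Lemma 4 to $V'\times V$ with $\theta=\eta$, with $\mu_j$ uniform over $\{u_j\}\times\mathcal A$, and with

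$$P_j=V'_{u_j}\times P_{\mathcal A},\qquad \mathcal T_{j,(u_j,x)}=\mathcal E_j\times\mathcal T_x .$$

Condition (a) holds because $\eta^3/8+\eta/8\le\eta/4$. In (b), the term $l=j$ is at most $\eta^3/8$, and the other terms sum to at most $V'_{u_j}(\mathcal E_j^c)\le\eta^3/8$. Condition (c) follows from (3) with $f(y)=V'_{u_j}\{y':(y',y)\in\mathcal B\}$, because $\eta-\eta^2\ge\tau$. ∎

## 3 Identification via the Memoryless Channel

**Definition 7.** A rate $R\ge0$ is *achievable* if, for all $\lambda_1,\lambda_2>0$ and all sufficiently large $n$, there is an $(\mathcal M,\lambda_1,\lambda_2)$ ID code for $W^n$ with $\log\log|\mathcal M|\ge nR$. The ID capacity $C_{\rm ID}$ is the supremum of the achievable rates.

The capacity is given by the following theorem, with $\kappa$ as in (1).

**Theorem 8.** *For every memoryless channel,*

$$C_{\rm ID}=\begin{cases}C&\text{if }\kappa<\infty,\\ \infty&\text{if }\kappa=\infty.\end{cases}$$

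Before the proof we give two applications.

**Corollary 9.** *If $\mathcal Y=\{0,1,2,\dots\}$ and $h=\sup_x\sum_yW_x(y)\log(1+y)$ is finite, then $C_{\rm ID}=C$.*

*Proof.* Let $0<\epsilon<1$ and $M=\lceil e^{h/\epsilon^2}\rceil$. By Markov's inequality, each $W_x$ puts mass at most $\epsilon^2$ on $\{y\ge M\}$. The vector $\sqrt{W_x}\in\ell^2$ is thus within $\epsilon$ of the unit ball of $\mathbb R^M$, and this ball has an $\epsilon$-net of at most $(3/\epsilon)^M$ points. Moving the centers into the set $\{\sqrt{W_x}\}_x$ gives $N(4\epsilon)\le(3/\epsilon)^M$. Hence $\kappa\le16h$. ∎

**Example 10.** Fix $\beta>0$, and let $a_j=(\log(j+2))^{-\beta}$. The input $x$ lies in the compact ellipsoid $\{x\in\ell^2:\sum_jx_j^2/a_j^2\le1\}$. The output is $x+Z$, where $Z$ is a sequence of independent standard Gaussians. Inputs have Euclidean norm at most one, so $C\le1/2$.

Here $A(W_x,W_{x'})=e^{-|x-x'|^2/8}$, so the Hellinger and Euclidean distances agree up to constant factors. Let $J(r)$ be the number of $j$ with $a_j\ge r$. The ellipsoid contains a $J(r)$-dimensional ball of radius $r$, and it lies within distance $r$ of a $J(r)$-dimensional unit ball. Since $\log J(r)\sim r^{-1/\beta}$, volume estimates show that $\log\log N(\epsilon)$ is of order $\epsilon^{-1/\beta}$. Therefore $C_{\rm ID}=C$ if $\beta\ge1/2$, and $C_{\rm ID}=\infty$ if $\beta<1/2$.

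### 3.1 The Direct Part of Theorem 8

We first recover the known bound $C_{\rm ID}\ge C$. Fix $R,\gamma>0$ and an input distribution $\mu$ with $I(\mu,W)>R+\gamma$, and fix $\eta<e^{-2}$. Apply Lemma 4 to $W^n$ with $k=\lceil e^{nR}\rceil$, $\mu_j=\mu^n$, $P_j=(\mu W)^n$, and

$$\mathcal T_{j,\mathbf x}=\Bigl\{\frac{dW^n_{\mathbf x}}{d(\mu W)^n}>e^{n(R+\gamma)}\Bigr\}.$$

For large $n$, (a) holds by the law of large numbers, and (b) holds because $ke^{-n(R+\gamma)}\to0$. By Markov's inequality, (c) holds with $H=\log(1/\eta)$. Choosing $\theta=2/H$ yields at least $e^k/16-1$ messages, with error probabilities that tend to zero with $\eta$. Every rate below $R$ is thus achievable.

Now let $\kappa=\infty$. By the above we may assume that $C<\infty$. Also $C>0$, because the $W_x$ are not all equal. Fix $R>0$ and $\eta\le1/2$. Define $L$ by $e^{-L^2/2}=\alpha$, with $\alpha$ as in Proposition 6, and put $\epsilon=L/\sqrt n$. Since $\kappa=\infty$, for all large $n$

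$$N(\epsilon)\ge\exp\{e^{n(R+1)}\}.$$

Choose letters one at a time so that their output distributions are more than $\epsilon$ apart. If this process stops, then the chosen distributions form an $\epsilon$-cover. We can therefore choose $\lceil\exp\{e^{n(R+1)}\}\rceil$ letters. Let $\mathcal S$ consist of their $n$-fold repetitions $(x,\dots,x)$. The corresponding output distributions have pairwise affinity at most

$$(1-\epsilon^2/2)^n\le e^{-L^2/2}=\alpha .\tag{4}$$

For large $n$, Proposition 6 applies with $V=W^n$, $\rho=nC$, $k=1$, and a trivial channel $V'$. It gives an $(\mathcal M,\eta,3\eta)$ ID code with

$$\log\log|\mathcal M|\ge n(R+1)-O(\log n).$$

As $R$ and $\eta$ are arbitrary, $C_{\rm ID}=\infty$. Since $k=1$, the encoders of these codes are deterministic. ∎

### 3.2 The Converse Part of Theorem 8

Say that a code *uses* the sequences in the supports of its encoders, and the letters that occur in them. We prove the following bound, which we shall need again in Section 5.

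**Claim 11.** *For all $C'\in[0,\infty)$ and $L,\gamma>0$ there are $\lambda>0$, $c<\infty$, and $n_0$ with the following property. Let $n\ge n_0$, and consider an $(\mathcal M,\lambda,\lambda)$ ID code for $W^n$. Suppose that:*

*(i) some probability measure $P^\star$ satisfies $\sum_{i=1}^nD(W_{x_i}\|P^\star)\le nC'$ for all sequences $\mathbf x$ used;*

*(ii) the distributions $W_x$ of the letters used are covered by $N$ Hellinger balls of radius $L/\sqrt n$.*

*Then $\log\log|\mathcal M|\le n(C'+\gamma)+\log\log N+\log n+c$.*

The claim rests on two lemmas. The first associates with each message of an arbitrary code a bin from a pool $\mathcal Z$, and shows that only a bounded number of messages can share a bin.

**Lemma 12.** *Consider an $(\mathcal M,\lambda,\lambda)$ ID code for a channel $V$. Let $\mathcal Z$ be a finite set of probability measures, let $P^\star$ be a probability measure, and let $G,K\ge1$ and $0<\delta\le1$. Suppose that for every input $x$ used there are $Z_x\in\mathcal Z$ and a measure $\nu_x$ of mass at least $\delta$ with*

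$$\nu_x\le V_x,\qquad\nu_x\le KZ_x,\qquad\nu_x\le GP^\star .\tag{5}$$

*If $\lambda\le\delta^2/(8K)$, then $|\mathcal M|\le8K\delta^{-2}|\mathcal Z|^k$, where $k=\lceil16G/\delta^2\rceil$.*

*Proof.* Let $\bar\nu_m=\sum_xQ_m(x)\nu_x$, so that $\bar\nu_m\le Q_mV$. By Lemma 2 there are $x_1,\dots,x_k$ in the support of $Q_m$ such that $\hat\nu_m=\frac1k\sum_j\nu_{x_j}$ satisfies $\|\hat\nu_m-\bar\nu_m\|\le\delta/4$. Call $(Z_{x_1},\dots,Z_{x_k})\in\mathcal Z^k$ the bin of $m$.

Let $\sigma_m$ be the restriction of $\min\{\hat\nu_m,\bar\nu_m\}$ to $\mathcal D_m$. Its mass is at least $\delta-\delta/4-\lambda\ge\delta/2$, and by (5)

$$\sigma_m\le Q_mV,\qquad\sigma_m\le\frac Kk\sum_{j=1}^kZ_{x_j}.$$

Suppose that $J$ messages have the same bin, and let $Z$ be the average of its elements. For each of them, $g_m=d\sigma_m/dZ$ is at most $K$ and vanishes outside $\mathcal D_m$. Hence $\int g_m^2\,dZ\le K$, and for $m\neq m'$

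$$\int g_mg_{m'}\,dZ\le K\sigma_m(\mathcal D_{m'})\le K\lambda .$$

Summing over the $J$ messages and using the Cauchy–Schwarz inequality,

$$\frac{J^2\delta^2}4\le\int\Bigl(\sum_mg_m\Bigr)^2dZ\le JK+J^2K\lambda\le JK+\frac{J^2\delta^2}8 .$$

Thus $J\le8K/\delta^2$. ∎

The second lemma supplies the measures $\nu_x$. Its constants do not depend on $n$.

**Lemma 13.** *For $C'\in[0,\infty)$ and $L,\gamma>0$, let*

$$\delta=\frac{\gamma\,e^{-8L^2}}{4(C'+\gamma)},\qquad K=\frac{e^{9L^2}}{\delta}.$$

*There is an $n_0$, depending only on $C',L,\gamma$, for which the following holds. Let $n\ge n_0$, and let $W_i$, $Z_i$, $P^\star$ be probability measures with $d(W_i,Z_i)\le L/\sqrt n$ for all $i$ and $\sum_{i=1}^nD(W_i\|P^\star)\le nC'$. Then some measure $\nu$ of mass at least $\delta$ satisfies*

$$\nu\le\prod_iW_i,\qquad\nu\le K\prod_iZ_i,\qquad\nu\le e^{n(C'+\gamma)}(P^\star)^n .$$

*Proof.* See Appendix A. ∎

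*Proof of Claim 11.* Take $\delta,K,n_0$ from Lemma 13, and let $\lambda=\delta^2/(8K)$. Let $\mathcal Z$ consist of the at most $N^n$ products of centers of the balls in (ii). By Lemma 13, the hypotheses of Lemma 12 hold for $W^n$, with reference measure $(P^\star)^n$ and $G=e^{n(C'+\gamma)}$. Therefore

$$\log|\mathcal M|\le\log\frac{8K}{\delta^2}+n\Bigl\lceil\frac{16\,e^{n(C'+\gamma)}}{\delta^2}\Bigr\rceil\log N,$$

and the claim follows by taking logarithms. ∎

We can now finish the proof of Theorem 8. Let $\kappa<\infty$. If $C=\infty$ there is nothing to prove, so let $C<\infty$. Fix $L,\gamma>0$, and take $\lambda$ from Claim 11 with $C'=C$. A code uses finitely many letters, so (i) holds by Proposition 1.

Choose $\epsilon_j\downarrow0$ with $\epsilon_j^2\log\log N(\epsilon_j)\le\kappa+1$, and let $n_j=\lfloor L^2/\epsilon_j^2\rfloor$. Then $\epsilon_j\le L/\sqrt{n_j}$, so (ii) holds at blocklength $n_j$ with $N=N(\epsilon_j)$. Moreover,

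$$\log\log N(\epsilon_j)\le\frac{(\kappa+1)(n_j+1)}{L^2}.$$

An achievable rate must be attained with error probabilities $\lambda$ at all large blocklengths, and in particular at the $n_j$. Claim 11 thus gives

$$C_{\rm ID}\le C+\gamma+\frac{\kappa+1}{L^2}.$$

Letting $\gamma\downarrow0$ and $L\to\infty$ completes the proof. ∎

## 4 Weak vs. Strong Converse

Let $C<\infty$. The *strong converse holds for transmission* if, at every rate above $C$, the average probability of correct decoding of the best code tends to zero. The *strong converse holds for identification* if, for every $R>C$, every sequence of ID codes with $\log\log|\mathcal M|\ge nR$ has $\liminf_n(\lambda_1+\lambda_2)\ge1$.

In Theorem 8 a finite $\kappa$ is harmless only because the error probabilities are taken to zero. For fixed error probabilities the threshold is different.

**Theorem 14.** *Let $C<\infty$.*

*1) If $\bar\kappa>0$, then for every $R$ there is a $\Delta>0$ such that ID codes with $\log\log|\mathcal M|\ge nR$ and $\lambda_1+\lambda_2\le1-\Delta$ exist for infinitely many $n$.*

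*2) If $\bar\kappa=0$ and the strong converse holds for transmission, then it holds for identification.*

*Proof.* See Appendix B. ∎

The channel of Example 10 satisfies the strong converse for transmission. Indeed, let $P^\star$ be the mixture that Proposition 1 assigns to the letters of a code. Then $\log(dW_x/dP^\star)$ is a 2-Lipschitz function of the noise, because its gradient is $x$ minus a convex combination of inputs. By the Gaussian Poincaré inequality its variance is at most 4, and the usual argument with Chebyshev's inequality applies.

This one family of channels therefore exhibits all three behaviors:

- For $\beta>1/2$, the ID capacity is $C$ and the strong converse holds.
- For $\beta=1/2$, the ID capacity is $C$ but the strong converse fails at every rate.
- For $\beta<1/2$, the ID capacity is infinite.

## 5 An Extension: Cost Constraints

Suppose now that each letter has a nonnegative cost and that every sequence used must have total cost at most $n\Gamma$, where $\Gamma>0$. Claim 11 still applies, since it concerns only the sequences that a code uses. On the scalar Gaussian channel with a power constraint, for example, the admissible letters are covered by $N=O(n)$ balls, and the claim gives the familiar converse.

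The dichotomy of Theorem 8, however, can fail. We do not determine the ID capacity under general costs. The following example shows that a single expensive letter can add a finite positive amount to the ID rate. It uses both factors in the exponent $kH$ of Lemma 4.

**Example 15.** Let $U$ be a channel with finite alphabets and capacity $C_0>0$. For $t\in\mathbb N$, let $d_t=\lceil e^t\rceil$ and

$$\mathcal V_t=\bigl\{\pm t^{1/4}d_t^{-1/2}\bigr\}^{d_t},$$

viewed as a subset of $\ell^2$. An input letter is a pair $(u,v)$, where $u$ is an input of $U$. Either $v=0$, at no cost, or $v\in\mathcal V_t$ for some $t$, at cost $t$. The receiver observes the output of $U$ together with $v+Z$, where $Z$ is as in Example 10. We show that the Shannon capacity $C(\Gamma)$ and the ID capacity $C_{\rm ID}(\Gamma)$ satisfy

$$C(\Gamma)\le C_0+\frac\Gamma2<C_0+\Gamma\le C_{\rm ID}(\Gamma)\le C_0+\frac{3\Gamma}2 .\tag{6}$$

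Let $P^\star$ be the product of the capacity-achieving output distribution of $U$ and the law of $Z$. A letter of cost $t$ has relative entropy at most $C_0+\sqrt t/2\le C_0+t/2$ with respect to $P^\star$. This proves the first inequality. It also gives (i) of Claim 11 with $C'=C_0+\Gamma/2$. The number $N$ of letters of cost at most $n\Gamma$ satisfies $\log\log N\le n\Gamma+O(1)$, so the claim proves the last inequality.

For the lower bound on $C_{\rm ID}(\Gamma)$, let $t=\lfloor n\Gamma\rfloor$. Use $v\in\mathcal V_t$ at Time 1 and $v=0$ afterwards. By the Gilbert–Varshamov argument, $\mathcal V_t$ has a subset $\mathcal S$ of size at least $e^{d_t/8}$ in which any two vectors differ in at least $d_t/4$ coordinates. Their squared distance is at least $\sqrt t$, so their outputs have affinity at most $e^{-\sqrt t/8}$. Also $\rho(\mathcal S)\le\sqrt t/2$.

For any $R_0<C_0$ and all large $n$, Proposition 6 applies with $V'=U^n$, $k=\lceil e^{nR_0}\rceil$, and $\rho=\sqrt t/2$. It gives $\log\log|\mathcal M|\ge n(R_0+\Gamma)-O(\log n)$, which completes the proof of (6).

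## 6 Summary

Without input constraints, the ID capacity of a memoryless channel is either its Shannon capacity or infinite. It is the Shannon capacity whenever $\log\log N(\epsilon)$ is $O(\epsilon^{-2})$ along some sequence of radii tending to zero, and it is infinite otherwise. For channels of finite capacity with a strong converse for transmission, the strong converse for identification holds exactly when $\log\log N(\epsilon)$ is $o(\epsilon^{-2})$.

Both halves of the proof describe a message by a bin from a pool that need not be decodable. Up to subexponential factors, the logarithm of the number of messages is then the size of a bin times the logarithm of the effective size of the pool. For finite alphabets the second factor is only linear in the blocklength. For general alphabets it can be exponential, and under a cost constraint both factors can contribute to the rate at once. An exact formula for general costs remains open.

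## Appendix A: A Proof of Lemma 13

Let $w_i,z_i,q$ be the densities of $W_i,Z_i,P^\star$ with respect to a common dominating measure. Write $w$, $z$, $q^n$ for the product densities, and put $\mathbf W=\prod_iW_i$. Define

$$\mathcal E_i=\{w_i\le4z_i\},\qquad\beta_i=W_i(\mathcal E_i^c),\qquad\mathcal E=\mathcal E_1\times\dots\times\mathcal E_n .$$

On $\mathcal E_i^c$ we have $(\sqrt{w_i}-\sqrt{z_i})^2\ge w_i/4$. Hence $\beta_i\le b$, where $b=4L^2/n$. Assume that $n$ is so large that $b\le1/e$. Since $1-u\ge e^{-2u}$ for $0\le u\le1/2$,

$$\mathbf W(\mathcal E)\ge e^{-8L^2}.\tag{7}$$

**Comparison with the quantized distribution:** On $\mathcal E_i$ we have $(\sqrt{w_i}+\sqrt{z_i})^2\le9z_i$. With the convention $0/0=0$, it follows that there

$$\frac{w_i^2}{z_i}=\frac{(w_i-z_i)^2}{z_i}+2w_i-z_i\le9\bigl(\sqrt{w_i}-\sqrt{z_i}\bigr)^2+2w_i-z_i .$$

The integral of $2w_i-z_i$ over $\mathcal E_i$ equals $1-2\beta_i+Z_i(\mathcal E_i^c)$. This is at most one, because $Z_i(\mathcal E_i^c)\le\beta_i/4$. Thus $\int_{\mathcal E_i}w_i^2/z_i\le1+9L^2/n$, and

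$$\mathbf W\bigl(\mathcal E\cap\{w>Kz\}\bigr)\le\frac1K\int_{\mathcal E}\frac{w^2}z\le\frac{e^{9L^2}}K=\delta .\tag{8}$$

**Comparison with the reference distribution:** Let $\imath=\log(w/q^n)$, and let $\tilde{\mathbb E}$ denote expectation under $\mathbf W(\,\cdot\mid\mathcal E)$. This is the product of the measures $W_i(\,\cdot\mid\mathcal E_i)$. By the log-sum inequality,

$$\int_{\mathcal E_i^c}w_i\log\frac{w_i}q\ge\beta_i\log\beta_i\ge b\log b .$$

Consequently,

$$\tilde{\mathbb E}[\imath]=\sum_{i=1}^n\frac1{1-\beta_i}\int_{\mathcal E_i}w_i\log\frac{w_i}q\le\frac{n\bigl(C'+b\log(1/b)\bigr)}{1-b}.$$

The negative part of $\imath$ has mean at most $1/e$ under $\mathbf W$, because $u\log(1/u)\le1/e$. By (7), its mean under $\tilde{\mathbb E}$ is at most $e^{8L^2}$. Since $b\to0$, there is an $n_0$, depending only on $C',L,\gamma$, such that

$$\tilde{\mathbb E}\bigl[\max\{\imath,0\}\bigr]\le n(C'+\gamma/2),\qquad n\ge n_0 .$$

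Markov's inequality and (7) now give

$$\mathbf W\bigl(\mathcal E\cap\{\imath\le n(C'+\gamma)\}\bigr)\ge e^{-8L^2}\,\frac{\gamma}{2(C'+\gamma)}=2\delta .\tag{9}$$

Let $\nu$ be the restriction of $\mathbf W$ to $\mathcal E\cap\{\imath\le n(C'+\gamma)\}\cap\{w\le Kz\}$. It satisfies the three required inequalities, and by (8) and (9) its mass is at least $\delta$. ∎

## Appendix B: A Proof of Theorem 14

### B.1 The Case $\bar\kappa>0$

Here $C>0$. Choose $\kappa_0>0$ and $\epsilon_j\downarrow0$ with $\log\log N(\epsilon_j)\ge\kappa_0/\epsilon_j^2$. Fix $L>0$ so small that $\kappa_0/L^2>R$, and let $n=\lceil L^2/\epsilon_j^2\rceil$.

As in Section 3.1, there is a finite set $\mathcal S$ of constant sequences with

$$\log\log|\mathcal S|\ge\kappa_0(n-1)/L^2$$

whose output distributions have pairwise affinity at most $e^{-L^2/2}$. By (2), their pairwise Total-Variation distances are at least $\zeta=1-e^{-L^2/2}$.

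Apply Lemma 5 to $W^n$ with $\rho=nC$ and $\tau=\zeta/8$, to obtain $\mathcal A$ and $H$. By the triangle inequality, all but at most one $\mathbf x\in\mathcal A$ have $W^n_{\mathbf x}$ at Total-Variation distance at least $\zeta/2$ from $P_{\mathcal A}$. For each such $\mathbf x$ choose $\mathcal D_{\mathbf x}$ with

$$W^n_{\mathbf x}(\mathcal D_{\mathbf x})\ge P_{\mathcal A}(\mathcal D_{\mathbf x})+\zeta/2 .$$

By the pigeonhole principle, there are a number $s$ and a set $\mathcal A_1$ of at least $\zeta|\mathcal A|/18$ such sequences for which $P_{\mathcal A}(\mathcal D_{\mathbf x})\in[s,s+\zeta/8]$.

Join distinct $\mathbf x,\mathbf x'\in\mathcal A_1$ by an edge if $W^n_{\mathbf x'}(\mathcal D_{\mathbf x})\ge P_{\mathcal A}(\mathcal D_{\mathbf x})+\tau$, or if the same holds with their roles exchanged. For each $\mathbf x$, at most $e^{-H}|\mathcal A|$ sequences $\mathbf x'$ satisfy this inequality, by (3), and $\mathbf x$ itself is one of them. The average degree is therefore at most $2e^{-H}|\mathcal A|-2$. By Turán's theorem there is an independent set of size at least $\zeta e^H/36$.

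Use this set as an ID code, with $\mathbf x$ as its own deterministic encoding. Each message is accepted by its own test with probability at least $s+\zeta/2$, and by any other test with probability at most $s+\zeta/4$. Thus $\lambda_1+\lambda_2\le1-\zeta/4$. Since $\log H\ge\kappa_0n/L^2-O(\log n)$, the rate exceeds $R$ for all large $j$. ∎

### B.2 The Case $\bar\kappa=0$

This is the argument of [3], combined with quantization. Fix $\gamma,\Delta>0$, and consider ID codes with $\lambda_1+\lambda_2\le1-\Delta$ along a sequence of blocklengths tending to infinity. Distinct messages satisfy

$$\|Q_mW^n-Q_{m'}W^n\|\ge2\Delta .\tag{10}$$

Let $\mu$ be the average of the $Q_m$, and let $P^\star=\mu W^n$ and $G=e^{n(C+\gamma)}$. Let $\nu_{\mathbf x}$ be the restriction of $W^n_{\mathbf x}$ to $\{dW^n_{\mathbf x}/dP^\star\le G\}$, and define

$$a_m=\sum_{\mathbf x}Q_m(\mathbf x)\,\|W^n_{\mathbf x}-\nu_{\mathbf x}\|,\qquad a=\frac1{|\mathcal M|}\sum_ma_m .$$

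Draw $\lceil e^{n(C+\gamma/2)}\rceil$ codewords from $\mu$, and decode by comparing likelihood ratios with $G$. On average this transmission code decodes correctly with probability at least $a-2e^{-n\gamma/2}$. The strong converse for transmission therefore forces $a\to0$. For large $n$, at least half of the messages thus have $a_m\le\Delta/8$.

For such a message, draw $k=\lceil16G/\Delta^2\rceil$ sequences $\mathbf X_j$ independently from $Q_m$. By Lemma 2,

$$\mathbb E\Bigl\|Q_mW^n-\frac1k\sum_{j=1}^kW^n_{\mathbf X_j}\Bigr\|\le\sqrt{G/k}+2a_m\le\frac\Delta2 .$$

Fix a realization that meets this bound. Replace every letter by the nearest center of a minimal cover of radius $\epsilon=\Delta/(8\sqrt n)$. By (2) and the subadditivity of $d^2$, this changes each $W^n_{\mathbf X_j}$ by at most $\Delta/4$ in norm.

Hence $Q_mW^n$ is within $3\Delta/4$ of one of at most $N(\epsilon)^{nk}$ fixed measures. By (10), no two messages are this close to the same measure, so $|\mathcal M|\le2N(\epsilon)^{nk}$. Since $\bar\kappa=0$, we have $\log\log N(\epsilon)=o(n)$, and therefore

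$$\log\log|\mathcal M|\le n(C+\gamma)+o(n).$$

As $\gamma$ and $\Delta$ are arbitrary, the strong converse follows. ∎

## References

[1] R. Ahlswede and G. Dueck, "Identification via channels," *IEEE Trans. Inf. Theory*, vol. 35, 1989.

[2] T. S. Han and S. Verdú, "New results in the theory of identification via channels," *IEEE Trans. Inf. Theory*, vol. 38, 1992.

[3] T. S. Han and S. Verdú, "Approximation theory of output statistics," *IEEE Trans. Inf. Theory*, vol. 39, 1993.

[4] Y. Steinberg, "New converses in the theory of identification via channels," *IEEE Trans. Inf. Theory*, vol. 44, 1998.

[5] M. V. Burnashev, "On identification capacity of infinite alphabets or continuous-time channels," *IEEE Trans. Inf. Theory*, vol. 46, 2000.

[6] T. S. Han, *Information-Spectrum Methods in Information Theory*. Springer, 2003.

[7] M. Hayashi, "General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

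[8] S. Watanabe, "Minimax converse for identification via channels," *IEEE Trans. Inf. Theory*, vol. 68, 2022.

[9] A. Bracher and A. Lapidoth, "Identification via the broadcast channel," *IEEE Trans. Inf. Theory*, vol. 63, 2017.

[10] P. Colomer, C. Deppe, H. Boche, and A. Winter, "Deterministic identification over channels with finite output: A dimensional perspective on superlinear rates," *IEEE Trans. Inf. Theory*, vol. 71, 2025.

[11] L. Ye, B. Bergh, and N. Datta, "Strong converse bounds on the classical identification capacity of the qubit depolarizing channel," arXiv:2603.29987, 2026.

[12] S. Singh, "Gaussian mean width strong converse bound on the classical identification capacity of quantum channels," arXiv:2606.05032, 2026.

[13] L. A. Bassalygo and M. V. Burnashev, "Authentication, identification, and pairwise separated measures," *Probl. Inf. Transm.*, vol. 32, 1996.

[14] S. Artstein, V. Milman, S. Szarek, and N. Tomczak-Jaegermann, "On convexified packing and entropy duality," *Geom. Funct. Anal.*, vol. 14, 2004.

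[15] J. H. B. Kemperman, "On the Shannon capacity of an arbitrary channel," *Indag. Math.*, 1974.

[16] R. G. Gallager, *Information Theory and Reliable Communication*. Wiley, 1968.

[17] L. Le Cam, "Convergence of estimates under dimensionality restrictions," *Ann. Statist.*, vol. 1, 1973.

[18] R. Ahlswede and G. Dueck, "Identification in the presence of feedback—a discovery of new capacity formulas," *IEEE Trans. Inf. Theory*, vol. 35, 1989.
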